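\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Rch}{\mathit{Rch}}

\title{Antitone Ranking Functions and (In)Completeness\\ for Almost-Sure Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An antitone ranking function is a supermartingale whose expected decrease may
fade as its value grows. Such functions prove almost-sure termination even
when the expected runtime is infinite. We determine their power for programs
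with continuous sampling and bounded demonic choice. The method is
\emph{complete} when the supporting invariant has to be preserved with
probability one. This holds on every measurable state space, with no
continuity assumption, and gives completeness of the rule of McIver, Morgan,
Kaminski and Katoen in that generality. The method is \emph{incomplete} when
the function has to be defined on all reachable states, as in the formulation
of Kenyon-Roberts and Ong, even if each of those states terminates almost
surely. Both answers come from an exact description of the invariants that
carry a certificate. We also show that having a certificate of the second kind
is $\Pi^1_1$-complete, and that lexicographic combinations do not restore
completeness.
\end{abstract}

\section{Introduction}
A deterministic program terminates exactly when it has a ranking function.
Whoever looks for a termination proof can therefore look for a ranking
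function, knowing that nothing is lost by doing so. For probabilistic
programs, termination is replaced by \emph{almost-sure termination} (AST),
that is, termination with probability one, and ranking functions are replaced
by supermartingales. Whether anything is lost now depends on which
supermartingales are allowed, and on which programs are considered.

\paragraph{Supermartingales and Termination.}
A ranking supermartingale is a nonnegative quantity which drops by a fixed
amount, on average, at each step~\cite{BG05,CS13,FH15}. It bounds the expected
runtime, so it cannot handle even the symmetric random walk. McIver, Morgan,
Kaminski and Katoen~\cite{MMKK18} removed this limitation by letting the
required progress be an \emph{antitone} function of the current value.
Kenyon-Roberts and Ong~\cite{KO21} adapted the idea to a higher-order language
with continuous sampling, under the name of \emph{antitone ranking functions}.

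\paragraph{From Discrete to Continuous Programs.}
For programs with discrete sampling and bounded nondeterminism, sound and
relatively complete supermartingale rules were given by Majumdar and
Sathiyanarayana~\cite{MS25}. Their argument, like the classical one for Markov
chains~\cite{MSZ78}, exhausts a countable state space by finite sets. On a
topological state space one can use compact sets instead, provided that the
transition kernel is continuous in a suitable sense~\cite{MT09,MSS24}. A
program which samples a real number and then branches on it satisfies neither
hypothesis.

\paragraph{Two Completeness Questions.}
Does every AST program with continuous sampling have an antitone ranking
function? The question has two readings, because some states are reachable
only with probability zero. We may ask for a function on a set which the
program \emph{almost surely} never leaves, or, as in~\cite{KO21}, on
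\emph{all} reachable states. In the second case every reachable state must be
AST, and the question is whether this necessary condition is sufficient. The
two readings coincide for discrete programs. To our knowledge, neither has been
settled for continuous ones.

\paragraph{Contributions.}
We answer both questions. An invariant carries an antitone ranking function if
and only if it is a countable union of sets on which termination is uniform
(Theorem~\ref{th:char}). The first question has a positive answer, on arbitrary
measurable spaces and with finitely many demonic actions
(Theorem~\ref{th:complete}). The second has a negative answer, already for a
first-order program with affine arithmetic and finite expected runtime
(Theorem~\ref{th:incomplete}). The gap is large: among programs all of whose
reachable states are AST, having a certificate on all those states is
$\Pi^1_1$-complete (Theorem~\ref{th:pi11}). Finally, we give a loop which is AST
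from every state but has no lexicographic antitone certificate of any finite
dimension (Theorem~\ref{th:lex}).

\section{An Informal Look at Antitone Ranking}\label{sec:informal}

\subsection{Progress That Fades}
Consider the symmetric random walk on $\N$, stopped at $0$. No nonnegative
function decreases by a fixed amount at each of its steps. However, $f(n)=\sqrt
n$ satisfies, for $n\geq1$,
\[
f(n)-\tfrac12\big(f(n-1)+f(n+1)\big)\ \geq\ \tfrac18(n+1)^{-3/2}.
\]
The right-hand side is a positive, non-increasing function of $f(n)$. This is
enough for AST. A nonnegative supermartingale is bounded along almost every
run, and while it stays below a given bound it makes progress at a fixed rate.

\subsection{What a Real Number Can Store}
The argument uses \emph{one} rate function for all states. A real-valued
variable, on the other hand, can encode any sequence of integers.

For $x\in(0,1)$, let $a(x)$ be the least $a\geq1$ with $2^ax\geq1$, and call
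$2^{a(x)}x-1\in[0,1)$ the \emph{remainder} of $x$. Iterating on remainders
gives the \emph{digits} $a_1(x),a_2(x),\dots$ of $x$. Once a remainder is $0$,
we set all later digits to $1$. Every sequence of integers $a_k\geq2$ is the
digit sequence of a real in $(0,1)$ with no zero remainder, namely
\begin{equation}\label{eq:real}
x=\sum_{k\geq1}2^{-(a_1+\dots+a_k)}.
\end{equation}

\begin{example}[Running Example]\label{ex:run}
Let $M_0:=\kw{loop}\ \kw{sample}$, where $\kw{sample}$ draws uniformly from
$[0,1]$ and
\begin{align*}
\kw{next}&:=\kw{rec}\ g\,x.\ \kw{if}\ 2x<1\ \kw{then}\ g\,(2x)\ \kw{else}\ 2x-1,\\
\kw{loop}&:=\kw{rec}\ g\,x.\ \kw{if}\ (0<x<1\ \kw{and}\ \kw{sample}<\tfrac12)\
\kw{then}\ g\,(\kw{next}\ x)\ \kw{else}\ 0.
\end{align*}
For $x\in(0,1)$, the term $\kw{next}\ x$ returns the remainder of $x$ after
$a(x)$ calls. So each round of $\kw{loop}$ is finite, and each is guarded by a
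fresh fair coin. Every term reachable from $M_0$ finishes its current round in
finitely many steps, and is therefore AST. If $x$ has no zero remainder, the
expected number of calls made by $\kw{loop}\ x$ is
\[
2+\sum_{k\geq1}2^{-k}a_k(x).
\]
For uniform $x$ each digit has mean $2$, so $M_0$ has finite expected runtime.
\end{example}

The expected number of calls is a ranking function wherever it is finite, which
is almost everywhere. On the remaining null set the digits grow arbitrarily
fast, and we will see that no rate function keeps up with all of them.

\section{Programs and Their Semantics}

\subsection{Mathematical Preliminaries}
\paragraph{Systems.}
A \emph{system} consists of a measurable space $S$ of states, a finite nonempty
set $A$ of actions, a Markov kernel $P_a$ on $S$ for each $a\in A$, and two
disjoint measurable sets $H,C\subseteq S$. States in $H$ are \emph{halted}, and
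we require $P_a(x,H)=1$ for $x\in H$. States in $C$ are \emph{counted}. For
measurable $f\geq0$ we write $P_af(x)=\int f(y)\,P_a(x,dy)$.

\paragraph{Runs.}
A \emph{scheduler} chooses the next action, possibly at random, as a measurable
function of the history. A scheduler $\sigma$ and a state $x$ determine a
probability measure $\Pr^\sigma_x$ on runs $X_0=x,X_1,\dots$. Let $T$ be the
number of indices $k$ with $X_k\in C$. We assume throughout that the system is
\emph{guarded}: under every $\Pr^\sigma_x$, almost every run which never meets
$H$ has $T=\infty$. A state is \emph{AST} if, under every scheduler, the run
from it meets $H$ with probability one.

\paragraph{Invariants and Loops.}
An \emph{invariant} is a measurable set $I$ with $P_a(x,I)=1$ for all $x\in I$
and $a\in A$. A \emph{loop} is a system with $C=S\setminus H$. Loops are
trivially guarded. They model while loops with a terminating body, one
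transition standing for one iteration.

\subsection{The Language}
We use a simply typed call-by-value calculus with base type $\R$:
\begin{align*}
V&::=x\mid r\mid\lambda x.M\mid\kw{rec}\ g\,x.M\\
M&::=V\mid MM\mid M\star M\mid\kw{if}\ M<M\ \kw{then}\ M\ \kw{else}\ M
\mid\kw{sample}\mid M\mathbin{\square}M
\end{align*}
Here $r\in\R$ and $\star\in\{+,-,\times\}$. Conjunctions abbreviate nested
conditionals. Evaluation is weak and proceeds from left to right, with the usual
rules for $\beta$-redexes, arithmetic and conditionals. In addition,
$(\kw{rec}\ g\,x.M)V$ \emph{unfolds} to $M\{(\kw{rec}\ g\,x.M)/g,V/x\}$, the term
$\kw{sample}$ reduces to any $r\in[0,1]$, and $M\mathbin{\square}N$ reduces to
$M$ or to $N$. A term without $\square$ is \emph{choice-free}.

\subsection{The Operational Semantics}
A term is a skeleton together with a vector of real constants. The closed terms
of type $\R$ thus form a countable disjoint union of Euclidean spaces, which we
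equip with its Borel sets. They are the states of a system with two actions, one
for each side of $\square$, in which $\kw{sample}$ is uniformly distributed. The
halted states are the values, made absorbing. Following~\cite{KO21}, the counted
states are those whose next step is an unfolding. The system is guarded, because
simply typed reduction without unfoldings is terminating.

We write $\Rch(M)$ for the set of terms to which $M$ reduces in zero or more
steps. By the Tarski--Seidenberg theorem it is a countable union of
semialgebraic sets. It is therefore an invariant.

\section{Antitone Ranking Functions}

\subsection{The Certificates, Formally}
\begin{definition}[Antitone Ranking Function]
A \emph{rate} is a non-increasing function $\eps:[0,\infty)\to(0,\infty)$. An
\emph{antitone ranking function} (ARF) on an invariant $I$ is a measurable
$f:I\to[0,\infty)$ for which there is a rate $\eps$ with
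\[
P_af(x)\leq f(x)-\one_C(x)\,\eps(f(x))\qquad(x\in I,\ a\in A).
\]
A term $M$ is \emph{rankable} if there is an ARF on $\Rch(M)$.
\end{definition}

\subsection{Comparison with the Original Rule}
The rule of~\cite{MMKK18} expresses progress by a probability and a distance. In
our notation, an \emph{MMKK certificate} on an invariant $I$ of a loop consists
of a measurable $V:I\to[0,\infty)$ which vanishes exactly on halted states, and
non-increasing functions $p:(0,\infty)\to(0,1]$ and $d:(0,\infty)\to(0,\infty)$.
For each action $a$ and each $x\in I$ with $t=V(x)>0$, one requires
\[
P_aV(x)\leq t\qquad\text{and}\qquad P_a\big(x,\{V\leq t-d(t)\}\big)\geq p(t).
\]

\begin{prop}\label{pr:mmkk}
An invariant of a loop carries an ARF if and only if it carries an MMKK
certificate.
\end{prop}
\begin{proof}
Let $f$ be an ARF with rate $\eps$. Put $V=0$ on $H$ and $V=f$ elsewhere. At a
non-halted state with $V(x)=t$ we have $0\leq P_aV(x)\leq t-\eps(t)$, so $t>0$.
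Markov's inequality gives
\[
P_a\big(x,\{V>t-\eps(t)/2\}\big)\leq\frac{t-\eps(t)}{t-\eps(t)/2}
\leq1-\frac{\eps(t)}{2t}.
\]
So we can take $d(t)=\eps(t)/2$ and $p(t)=\min\{1,\eps(t)/(2t)\}$.

Conversely, given $(V,p,d)$, put $f=\log(1+V)$. We have $\log(1+y)\leq y$ for
$y>-1$, and $\log(1+y)\leq y-y^2/2$ for $-1<y\leq0$. Apply this to
$y=(V-t)/(1+t)$, where $t=V(x)>0$, and integrate:
\[
P_af(x)\leq f(x)-\frac{p(t)\,d(t)^2}{2(1+t)^2}.
\]
The last fraction is positive and non-increasing in $t=e^{f(x)}-1$. Truncating
it at $1$, and using the value $1$ at $t=0$, gives a rate.
\end{proof}

\section{Characterising the Existence of Certificates}\label{sec:main}
This section contains the main results. We measure termination by the worst-case
tails of $T$. Soundness bounds these tails in terms of an ARF, and completeness
builds an ARF out of them.

\subsection{Tails}
For $n\geq0$, let $v_n(x)=\sup_\sigma\Pr^\sigma_x(T\geq n)$. Thus $1=v_0\geq
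v_1\geq\cdots$, and $v_n$ vanishes on $H$ for $n\geq1$.

\begin{lemma}[One-Step Equations]\label{le:bellman}
Each $v_n$ is measurable, and for $n\geq1$,
\[
v_n(x)=\max_aP_av_{n-1}(x)\quad\text{if }x\in C,\qquad\qquad
v_n(x)=\max_aP_av_n(x)\quad\text{if }x\notin C.
\]
\end{lemma}
\begin{proof}
Define measurable functions by $v_{0,k}=1$ and, for $n\geq1$,
\[
v_{n,0}=0,\qquad v_{n,k+1}(x)=\max_aP_a\,v_{n-\one_C(x),\,k}\,(x).
\]
By induction on $k$, the number $v_{n,k}(x)$ is the largest probability, over
all schedulers, that at least $n$ of $X_0,\dots,X_{k-1}$ are counted. It is
attained by always taking the first action which realises the maximum, a
measurable choice since $A$ is finite. Suprema over $k$ and over $\sigma$
commute, so $v_{n,k}$ increases to $v_n$. The equations follow by monotone
convergence.
\end{proof}

\begin{lemma}[Uniformity over Schedulers]\label{le:ast}
A state $x$ is AST if and only if $v_n(x)\to0$.
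\end{lemma}
\begin{proof}
If $v_n(x)\to0$, then $T$ is almost surely finite under every scheduler, and $x$
is AST because the system is guarded.

Conversely, let $v_\infty=\lim_nv_n$. Since $A$ is finite,
Lemma~\ref{le:bellman} and bounded convergence give
$v_\infty=\max_aP_av_\infty$. Let $\sigma$ always take the first action which
realises this maximum. Under $\sigma$, the expectation of $v_\infty(X_k)$ equals
$v_\infty(x)$ for all $k$. Since $v_\infty\leq\one_{S\setminus H}$, we get
$\Pr^\sigma_x(X_k\notin H)\geq v_\infty(x)$. If $x$ is AST, the left-hand side
tends to $0$.
\end{proof}

\begin{definition}[Uniform Sets and Weights]
A set $U\subseteq S$ is \emph{uniform} if $v_n\to0$ uniformly on $U$. A
\emph{weight} is a non-increasing sequence $w_1,w_2,\dots$ of positive reals
with $w_n\to0$ and $\sum_nw_n=\infty$. For a weight $w$ we put
\[
f_w(x)=\sum_{n\geq1}w_nv_n(x)\in[0,\infty].
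\]
\end{definition}

\subsection{Soundness}
We need soundness with an explicit bound.

\begin{lemma}[Quantitative Soundness]\label{le:sound}
Let $f$ be an ARF on $I$ with rate $\eps$. For all $x\in I$, $B>0$ and $n\geq1$,
\[
v_n(x)\leq f(x)\left(\frac1B+\frac1{n\,\eps(B)}\right).
\]
Hence each set $\{x\in I\mid f(x)\leq j\}$ is uniform, and all states of $I$ are
AST.
\end{lemma}
\begin{proof}
Fix a scheduler. The run almost surely stays in $I$, and $f(X_k)$ is a
nonnegative supermartingale. By the maximal inequality, it ever exceeds $B$ with
probability at most $f(x)/B$. Summing the defining inequality along the run
shows that $D=\sum_k\one_C(X_k)\,\eps(f(X_k))$ has expectation at most $f(x)$.
If $f(X_k)\leq B$ for all $k$ and $T\geq n$, then $D\geq n\,\eps(B)$. By
Markov's inequality, this has probability at most $f(x)/(n\,\eps(B))$.

For the last claim, take first $B$ and then $n$ large, and use
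Lemma~\ref{le:ast}.
\end{proof}

\subsection{Completeness}
With a single action, $\sum_{n\geq1}v_n$ is the expected value of $T$, which may
be infinite. A weight damps this sum. The next lemma shows that, because
$\sum_nw_n$ diverges, the damped sum still makes progress at a rate which depends
only on its value.

\begin{lemma}[Weighted Tails]\label{le:weighted}
For every weight $w$, the set $I_w=\{x\mid f_w(x)<\infty\}$ is an invariant, and
$f_w$ is an ARF on it. A rate is given by $\eps(t)=w_{N(t)}/2$, where $N(t)$ is
the least $n\geq1$ with $w_1+\dots+w_n\geq2t$.
\end{lemma}
\begin{proof}
The function $N$ is finite and non-decreasing, so $\eps$ is a rate. Fix $x\in
I_w$ and $a\in A$, and put $t=f_w(x)$ and $u_n=P_av_n(x)\in[0,1]$. By monotone
convergence, $P_af_w(x)=\sum_{n\geq1}w_nu_n$. We distinguish two cases.
\begin{itemize}
\item If $x\notin C$, then $u_n\leq v_n(x)$ by Lemma~\ref{le:bellman}, so
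$P_af_w(x)\leq t$.
\item If $x\in C$, then $u_{n-1}\leq v_n(x)$ for $n\geq1$, and $u_0=1$. Hence
\[
w_1+\sum_{n\geq1}w_{n+1}u_n\leq t.
\]
Put $\delta_n=w_n-w_{n+1}\geq0$, so that $\sum_{n\geq m}\delta_n=w_m$. Then
\[
P_af_w(x)=\sum_{n\geq1}w_{n+1}u_n+\sum_{n\geq1}\delta_nu_n
\ \leq\ t-\sum_{n\geq1}\delta_n(1-u_n).
\]
Since the tails decrease, $(w_1+\dots+w_n)\,v_n(x)\leq t$. So for $n\geq N(t)$
we have $u_n\leq v_{n+1}(x)\leq v_n(x)\leq\frac12$. The last sum is therefore at
least $\frac12\sum_{n\geq N(t)}\delta_n=\eps(t)$.
\end{itemize}
In both cases $P_af_w(x)$ is finite, so $P_a(x,I_w)=1$.
\end{proof}

\begin{lemma}[Choosing the Weight]\label{le:weight}
Let $u^1,u^2,\dots$ be non-increasing sequences in $[0,1]$ which tend to $0$.
There is a weight $w$ such that $\sum_nw_nu^j_n<\infty$ for every $j$.
\end{lemma}
\begin{proof}
Choose $0=n_0<n_1<\cdots$ so that the gaps $n_k-n_{k-1}$ strictly increase and
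$u^j_{n_k}<2^{-k}$ for $1\leq j\leq k$. Put $w_n=1/(n_k-n_{k-1})$ for
$n_{k-1}<n\leq n_k$. Each of these blocks has total weight $1$, so $w$ is a
weight. For $k>j$, the $k$-th block contributes at most $2^{-(k-1)}$ to
$\sum_nw_nu^j_n$.
\end{proof}

\subsection{One Characterisation, Two Answers}

\subsubsection{The Characterisation}
\begin{theorem}[Certificates and Uniform Termination]\label{th:char}
For an invariant $I$ of a system, the following are equivalent:
\begin{enumerate}
\item $I$ carries an ARF;
\item $I$ is a countable union of uniform sets;
\item $I\subseteq I_w$ for some weight $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{le:sound} shows that (1) implies (2). If $I$ is the union of nonempty
uniform sets $U_j$, apply Lemma~\ref{le:weight} to $u^j_n=\sup_{x\in U_j}v_n(x)$
to get (3). Finally, (3) implies (1) by restricting the ARF of
Lemma~\ref{le:weighted} to $I$.
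\end{proof}

In particular, every countable invariant of AST states carries an ARF. By Dini's
theorem, so does every $\sigma$-compact invariant of AST states on which the
tails are upper semicontinuous.

\subsubsection{When the Invariant Can Be Chosen}
\begin{theorem}[Completeness]\label{th:complete}
Let $\mu$ be a probability measure on the states of a system. Then $\mu$-almost
every state is AST if and only if some invariant $I$ with $\mu(I)=1$ carries an
ARF. In particular, a state is AST if and only if it belongs to an invariant
which carries an ARF.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{le:sound}. For the other, $u_n=\int v_n\,d\mu$ tends
to $0$, by Lemma~\ref{le:ast} and bounded convergence. Lemma~\ref{le:weight}
gives a weight with $\int f_w\,d\mu=\sum_nw_nu_n<\infty$. So $\mu(I_w)=1$, and
Lemma~\ref{le:weighted} applies. For the last claim, take a Dirac measure.
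\end{proof}

Together with Proposition~\ref{pr:mmkk}, this gives:

\begin{cor}[Completeness of the MMKK Rule]
A state of a loop is AST if and only if it belongs to an invariant which carries
an MMKK certificate.
\end{cor}

\subsubsection{When All Reachable Terms Must Be Ranked}
\begin{theorem}[Incompleteness]\label{th:incomplete}
The term $M_0$ of Example~\ref{ex:run} has finite expected runtime, and every
term in $\Rch(M_0)$ is AST, but $M_0$ is not rankable.
\end{theorem}
\begin{proof}
Only the last claim remains to be proved. Suppose that $f$ is an ARF on
$\Rch(M_0)$ with rate $\eps$. Choose integers $a_k\geq\max\{2,4^k/\eps(4^k)\}$,
and let $x$ be given by~\eqref{eq:real}. The term $L=\kw{loop}\ x$ belongs to
$\Rch(M_0)$. With probability $2^{-k}$ it calls $\kw{next}$ for a $k$-th time,
which takes $a_k$ unfoldings. Lemma~\ref{le:sound}, with $B=4^k$ and $n=a_k$,
gives
\[
2^{-k}\leq v_{a_k}(L)\leq 2f(L)\,4^{-k}.
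\]
This fails for large $k$.
\end{proof}

The proof uses only that each recursive call costs a counted step. It is not
affected if recursion is presented by a fixed-point combinator, as
in~\cite{KO21}, or if all reduction steps are counted.

\section{On the Recursion-Theoretic Cost of Null Sets}\label{sec:rec}
In this section, a \emph{program} is a closed choice-free term of type $\R$ with
rational constants. AST is a $\Pi^0_2$ property of programs~\cite{BO21}. By
Theorem~\ref{th:complete}, so is the existence of an ARF on \emph{some} invariant
containing the program. We show that rankability is much harder.

\subsection{Preliminaries from Effective Descriptive Set Theory}
A function $h\in\N^\N$ \emph{dominates} a set $\mathcal B\subseteq\N^\N$ if each
$m\in\mathcal B$ satisfies $m(j)\leq h(j)$ for all but finitely many $j$. A set
is dominated by some function exactly when it is a countable union of pointwise
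bounded sets. We use three known facts.
\begin{itemize}
\item[(F1)] Well-foundedness of primitive recursive trees of integer sequences is
$\Pi^1_1$-complete~\cite{Mos09}.
\item[(F2)] A $\Sigma^1_1$ subset of $\N^\N$ which is dominated by some function
is dominated by a $\Delta^1_1$ function (Kechris~\cite{Kec77}).
\item[(F3)] If $Q(e,h)$ is $\Pi^1_1$, so is $\exists h\in\Delta^1_1.\,Q(e,h)$
(Kleene; see~\cite[4D.3]{Mos09}).
\end{itemize}

\begin{lemma}[Definability]\label{le:def}
The relations $N\in\Rch(M)$ and $v_n(N)>q$ are arithmetical. Here $M$ ranges
over programs, $N$ over closed choice-free terms of type $\R$ with real
constants, $n$ over $\N$, and $q$ over the rationals.
\end{lemma}
\begin{proof}
Fix a skeleton and a number $k$ of steps. These steps use at most $k$ samples.
Symbolic evaluation gives finitely many cases, each described by polynomial
inequalities in the initial constants and the samples, and in each case the
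resulting constants are polynomials in the same data. Quantifier elimination for
real closed fields now gives the first claim.

The number $v_{n,k}(N)$ from the proof of Lemma~\ref{le:bellman} is the volume of
a subset of $[0,1]^k$ which is semialgebraic, uniformly in the constants of $N$.
Such a set has null boundary. Its volume therefore exceeds $q$ if and only if it
contains a finite union of rational boxes of volume greater than $q$. By
quantifier elimination, each such containment is a semialgebraic condition on
the constants, and can be computed. Finally, $v_n=\sup_kv_{n,k}$.
\end{proof}

\subsection{The Hardness Result}
\begin{theorem}[Complexity of Rankability]\label{th:pi11}
The set of rankable programs is $\Pi^1_1$-complete. Hardness holds already for
programs $M$ such that every term in $\Rch(M)$ is AST.
\end{theorem}
\begin{proof}
\emph{Membership.} For an AST term $N$, let $m_N(j)$ be the least $n$ with
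$v_n(N)\leq2^{-j}$. A set of AST terms is uniform exactly when the functions
$m_N$ are pointwise bounded on it. So, by Theorem~\ref{th:char} and
Lemma~\ref{le:ast}, $M$ is rankable if and only if some $h\in\N^\N$ satisfies
\[
Q(M,h):\qquad\forall N\in\Rch(M)\ \exists j_0\ \forall j\geq j_0.\quad
v_{h(j)}(N)\leq2^{-j}.
\]
By Lemma~\ref{le:def}, $Q$ is $\Pi^1_1$. If $Q(M,h)$ holds for some $h$, then all
terms in $\Rch(M)$ are AST, and $\{m_N\mid N\in\Rch(M)\}$ is a dominated
$\Sigma^1_1$ set. By (F2), $h$ can then be taken in $\Delta^1_1$. We conclude by
(F3).

\emph{Hardness.} Let $\mathcal T$ be a primitive recursive tree of sequences of
integers $\geq2$. Primitive recursive functions are definable in the language,
on natural numbers represented as reals. We can thus compute a program
$M_{\mathcal T}=F\ \kw{sample}$, where $F$ is a value which, on input $x$, starts
with the empty sequence $s$ and repeats the following round:
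\begin{enumerate}
\item Read the next two digits $a,b$ of $x$ by repeated doubling, as $\kw{next}$
does. Before each reading, stop if the current real is not in $(0,1)$.
\item Append $a$ to $s$, and stop if $s\notin\mathcal T$.
\item Stop with probability $\frac12$.
\end{enumerate}
Each round is finite, so every term in $\Rch(M_{\mathcal T})$ is AST.

Suppose that $\mathcal T$ is well-founded. Every reachable term $N$ other than
$M_{\mathcal T}$ is reachable from $F\,x$ for some $x\in[0,1]$. The successive
values of $s$ depend only on $x$, and cannot stay in $\mathcal T$ forever. The
coins can only stop the computation earlier. So the number of unfoldings from
$N$ is bounded, and $v_n(N)=0$ for some $n$. Thus $\Rch(M_{\mathcal T})$ is
covered by the uniform sets $\{N\mid v_n(N)=0\}$ and by the singleton
$\{M_{\mathcal T}\}$, which is uniform by Lemma~\ref{le:ast}. By
Theorem~\ref{th:char}, $M_{\mathcal T}$ is rankable.

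Suppose instead that $\mathcal T$ has an infinite branch $a_1,a_2,\dots$, and
that $f$ is an ARF on $\Rch(M_{\mathcal T})$ with rate $\eps$. Choose integers
$b_k\geq\max\{2,4^k/\eps(4^k)\}$, and let $x$ have digits
$a_1,b_1,a_2,b_2,\dots$. The term $F\,x$ reads $b_k$ with probability
$2^{-(k-1)}$. Lemma~\ref{le:sound} gives $2^{-(k-1)}\leq2f(F\,x)\,4^{-k}$ for
all $k$, which is impossible.
\end{proof}

\section{Variations on the Rule}
One may hope that a richer certificate can rank all states. We consider two
established ways of enriching certificates. Throughout this section, systems
are loops.

\subsection{Adding a Variant}
Rules in the style of~\cite{MS25} pair a supermartingale $V:I\to[0,\infty)$ with
a variant $U:I\to\N$ which vanishes exactly on halted states. For each $B$, they
require $h\in\N$ and $\eta>0$ such that, on $\{V\leq B\}$, the variant is at most
$h$ and every action from a non-halted state decreases it with probability at
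least $\eta$.

From any state of $\{V\leq B\}$, the run then halts or leaves this set within $h$
steps with probability at least $\eta^h$. With the maximal inequality, this gives
\[
v_{nh+1}(x)\leq V(x)/B+(1-\eta^h)^n.
\]
So the sublevel sets of $V$ are uniform. By Theorem~\ref{th:char}, an invariant
which carries such a pair already carries an ARF.

\subsection{Lexicographic Certificates}
Lexicographic ranking supermartingales~\cite{ACN18} do add power. They handle
Example~\ref{ex:run} by ranking the rounds with one component and the calls of
$\kw{next}$ with another. The following notion includes both them and ARFs.

\begin{definition}[Lexicographic Antitone Certificate]
A \emph{lexicographic antitone certificate} of dimension $d$ on an invariant $I$
consists of measurable functions $f_1,\dots,f_d:I\to[0,\infty)$ and rates
$\eps_1,\dots,\eps_d$. Each non-halted $x\in I$ and each action $a$ must have a
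\emph{level} $j\leq d$ such that
\[
P_af_i(x)\leq f_i(x)\quad\text{for }i<j,\qquad\qquad
P_af_j(x)\leq f_j(x)-\eps_j(f_j(x)).
\]
\end{definition}

To defeat these certificates, we make the run return many times to every distant
state it visits. For $x\in(0,1)$, let $c_1(x),c_2(x),\dots$ be the sequence which
lists $a_1(x)$ exactly $a_1(x)$ times, then $a_2(x)$ exactly $a_2(x)$ times, and
so on. The indices which come from $a_k(x)$ form the \emph{$k$-th block}. The sum
of $1/c_n(x)$ over each block is $1$. Each $c_n(x)$ is computed from $x$ and $n$
by a subroutine which always terminates.

Let $\mathcal W$ be the loop with one action and states $(x,n)\in(0,1)\times\N$.
It is halted when $n=0$. Otherwise it keeps $x$ fixed, and moves to $n-1$ or to
$n+1$ with probabilities proportional to $c_n(x)$ and $c_{n+1}(x)$, respectively.

\begin{theorem}[Lexicographic Incompleteness]\label{th:lex}
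Every state of $\mathcal W$ is AST, but its state space carries no lexicographic
antitone certificate of any finite dimension.
\end{theorem}
\begin{proof}
Fix $x$, write $c_n$ for $c_n(x)$, and let $P$ be the resulting kernel on $\N$.
For $\varphi:\N\to\R$, put $s_n=c_n(\varphi(n)-\varphi(n-1))$. For $n\geq1$, a
direct computation gives
\begin{equation}\label{eq:slope}
\varphi(n)-P\varphi(n)=\frac{s_n-s_{n+1}}{c_n+c_{n+1}}.
\end{equation}
In particular, $R(n)=\sum_{i=1}^n1/c_i$ satisfies $PR=R$. Started at $n$, the
walk almost surely reaches $0$ or any given $m>n$, and by optional stopping it
reaches $m$ first with probability $R(n)/R(m)$. Since $R(m)\to\infty$, every
state is AST.

Suppose now that a certificate exists, and let $\eps=\min_j\eps_j$. Choose
integers $a_k\geq2$ with $a_k>k/\eps(k^2)$, and let $x$ be given
by~\eqref{eq:real}. Let $j$ be the least level assigned to infinitely many states
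$(x,n)$. Choose $b$ so that all states $(x,n)$ with $n>b$ have level at least
$j$, and put $\varphi(n)=f_j(x,n)$.

We have $P\varphi(n)\leq\varphi(n)$ for all $n>b$. By~\eqref{eq:slope}, the
sequence $s_{b+1},s_{b+2},\dots$ is non-increasing. If one of its terms $s_n$
were negative, then
\[
\varphi(m)\leq\varphi(n)+s_n\big(R(m)-R(n)\big)\longrightarrow-\infty,
\]
although $\varphi\geq0$. So $0\leq s_n\leq s$ for all $n>b$, where $s=s_{b+1}$.

Let $n>b$ lie in the $k$-th block. Then $c_n=a_k$ and $R(n)\leq k$, so
\[
\varphi(n)\leq\varphi(b)+sk\qquad\text{and}\qquad
\varphi(n)-P\varphi(n)\leq s/a_k.
\]
For large $k$ we have $s\leq k$ and $\varphi(b)+sk\leq k^2$, and therefore
\[
\varphi(n)-P\varphi(n)\leq k/a_k<\eps(k^2)\leq\eps_j(\varphi(n)).
\]
Thus only finitely many states $(x,n)$ have level $j$, a contradiction.
\end{proof}

\section{Related Work}
Supermartingale criteria for recurrence go back to Foster~\cite{Fos53}. Mertens,
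Samuel-Cahn and Zamir~\cite{MSZ78} proved a converse for countable chains, by
summing the probabilities of escaping from larger and larger finite sets.
Majumdar and Sathiyanarayana~\cite{MS25} developed this construction into
relatively complete rules for discrete programs with bounded nondeterminism.
Theirs is the closest work to ours, and we claim no novelty for the discrete
case. Converse theorems on continuous spaces are known under Feller-type
hypotheses~\cite{MT09,MSS24}. We sum tails in \emph{time} rather than escape
probabilities in \emph{space}, which is why no topology is needed.

The ingredients of that construction have classical precedents. Weighted moments
of hitting times, with increasing weights, serve as drift functions in the theory
of subgeometric ergodicity~\cite{TT94}. Lemma~\ref{le:weight} is a form of de la
Vall\'ee Poussin's argument. Lemma~\ref{le:sound} is a quantitative version of
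the soundness results of~\cite{MMKK18,KO21}, and~\eqref{eq:slope} is the usual
description of a birth-and-death chain as an electrical network.

Kaminski, Katoen and Matheja~\cite{KKM19} showed that AST is $\Pi^0_2$-complete
for discrete programs, and Beutner and Ong~\cite{BO21} extended the upper bound
to continuous sampling. Majumdar and Sathiyanarayana~\cite{MS24} proved that
positive almost-sure termination is $\Pi^1_1$-complete in the presence of
nondeterminism, also using well-founded trees. Theorem~\ref{th:pi11} concerns
choice-free programs, whose termination is arithmetical. Its hardness comes from
requiring a certificate on a null set.

\section{Conclusion}
Antitone ranking functions exist exactly where termination is uniform on
countably many pieces. They are complete for almost-sure termination with
continuous sampling and bounded demonic choice, provided that the invariant may
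omit null sets. If it must contain every reachable state, completeness fails,
and neither variants nor finite lexicographic tuples repair it.

Our completeness theorem is semantic: it provides a measurable certificate, and
says nothing about certificates drawn from a fixed class of templates. It also
uses the finiteness of the set of actions, in Lemma~\ref{le:ast}. It would be
interesting to find syntactic classes of programs for which the exceptional null
set is empty, or has a description simple enough for automated reasoning.

\end{document}
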